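# On the Bandwidth Cost of Interference Alignment in Line-of-Sight Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propagation delays allow the spectral efficiency of a $K$-user line-of-sight interference channel to grow linearly with $K$ at fixed SNR. Grokop, Tse and Yates obtained this scaling with bandwidth $K^{\Theta(K^2)}$, which left open how much bandwidth is needed. We show that the answer is $e^{\Theta(K^2)}$, both for independent random delays and for delays generated by random node positions in the plane. A periodic pulse schedule is sufficient at this bandwidth, and no linear precoding scheme achieves linear scaling with bandwidth $e^{o(K^2)}$. The converse rests on a bound for the spectral norm of the line-of-sight phase matrix that is uniform over exponentially many frequencies. We also show that geometry allows large gains at much lower cost. Suitably placed users achieve spectral efficiency $K^{1-o(1)}$ with polynomial bandwidth, and randomly placed users achieve $K^{1/10-o(1)}$.

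**Index Terms:** interference alignment, line-of-sight channels, propagation delay, bandwidth scaling, random matrices

## I. Introduction

Interference alignment allows each of $K$ interfering users to keep half of its interference-free degrees of freedom, provided that the channel has enough diversity [1]. In a static line-of-sight environment, this diversity can come from propagation delays. Transmissions are timed so that the unwanted signals overlap at each receiver, while the wanted signal arrives in between [2]. The same mechanism has been studied for underwater acoustic networks [3]. It works at any SNR, but it requires fine time resolution, and therefore bandwidth.

Grokop, Tse and Yates [4] formulated the problem for random delays in terms of independent sets in a time-indexed interference graph. Their scheme achieves essentially linear scaling with bandwidth $K^{\Theta(K^2)}$. They also proved that the bandwidth must grow with $K$, but their converse leaves room for polynomial bandwidth to be enough. Related results concern parallel channels with independent phases [5] and the diversity needed by generic channels at infinite SNR [6]. These do not cover a line-of-sight link, whose whole frequency response is fixed by one gain and one delay.

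We close this gap up to a constant factor in the exponent. Bandwidth $e^{O(K^2)}$ suffices for the users to be active almost half of the time without collisions. With bandwidth $e^{o(K^2)}$, every linear scheme has sublinear spectral efficiency, whatever its block length and whether it aligns in time or in frequency. For independent delays, we also find the order of the best scheduling throughput at every bandwidth above $e^K$.

In a physical network, the $K^2$ delays are functions of only $4K$ coordinates. We prove that the threshold for linear scaling is the same in this case, and that the dependence can be exploited below the threshold. The exact alignment of [7] places the nodes in dimension $K-1$, and [3] shows that nearly optimal geometries exist for every network size. We give planar placements, with all links of comparable length, that achieve throughput $K^{1-o(1)}$ with polynomial bandwidth and almost $K/2$ with quasi-polynomial bandwidth. Random networks contain large copies of the first kind of placement.

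Section II describes the model and Section III the scheme. Section IV proves the converse in two steps. It first bounds the performance of a linear scheme through the norms of the phase matrices, and then controls these norms at all frequencies simultaneously.

## II. Model

There are $K\ge2$ transmitter–receiver pairs, which we call users. In time slot $t$, receiver $i$ observes
$$Y_i[t]=\sum_{j=1}^K h_{ij}X_j[t-l_{ij}]+Z_i[t],$$
where $Z_i$ is white circularly symmetric Gaussian noise of unit variance. Each transmitter has average power $P$. The gains are arbitrary subject to $1\le|h_{ij}|^2\le g$. The constants $P>0$ and $g$ are fixed, and all nodes know the channel.

Delays are measured in slots, so they scale with a positive integer $L=L(K)$ that is proportional to the bandwidth. We consider two models.

- **Independent delays** [4]. The $l_{ij}$ are independent and uniform on $\{0,\dots,L-1\}$.
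- **Planar delays.** The transmitters are uniform in $[0,1]^2$ and the receivers are uniform in $[2,3]\times[0,1]$, all independently. Then $l_{ij}=\lfloor Lr_{ij}\rfloor$, where $r_{ij}<4$ is the distance from transmitter $j$ to receiver $i$.

A *schedule* consists of sets $\mathcal T_j\subset\{1,\dots,T\}$ such that
$$t+l_{ij}\ne t'+l_{ii}\qquad\text{for all } i\ne j,\ t\in\mathcal T_j,\ t'\in\mathcal T_i. \tag{1}$$
The *throughput* $\alpha$ is the limit as $T\to\infty$ of the largest value of $\frac1T\sum_j|\mathcal T_j|$. The limit exists by subadditivity, and it is the independence rate of the interference graph of [4]. Considering users two at a time gives $\alpha\le K/2$.

We call a schedule *guarded* if the two sides of (1) always differ by at least $2$, and write $\alpha^*\le\alpha$ for the corresponding throughput. A guarded schedule stays collision-free under the unrounded delays $Lr_{ij}$. All our schedules are guarded, so they gain nothing from the rounding.

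A *linear scheme* of block length $T$ uses circularly symmetric Gaussian inputs with arbitrary $T\times T$ covariance matrices $Q_j$, where $\operatorname{Tr}Q_j\le TP$. Each receiver treats interference as noise. We grant a free cyclic prefix, so that a unit delay acts as the cyclic shift $S$. The best spectral efficiency of such a scheme is
$$R=\sup_{T,(Q_j)}\frac1T\sum_{i}\log\det\big(I+|h_{ii}|^2\,\Gamma_i^{-1}S^{l_{ii}}Q_iS^{-l_{ii}}\big),\qquad \Gamma_i=I+\sum_{j\ne i}|h_{ij}|^2S^{l_{ij}}Q_jS^{-l_{ij}}.$$
Schedules padded with zeros are a special case, so $R\ge\alpha\log(1+P)$.

We write $e(x)=e^{2\pi\mathrm ix}$, and $\|x\|_{\mathbb T}$ for the distance from $x$ to the nearest integer. The normalized frequency of $\theta$ is $\nu(\theta)=L\|\theta\|_{\mathbb T}$. For matrices, $\|\cdot\|$ is the spectral norm. The letter $C$ denotes absolute constants. "With high probability" means with probability tending to $1$ as $K\to\infty$.

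## III. Periodic Pulse Strategy

**Scheme Description.** The scheme activates a set of $m$ users. Its parameters are a common frequency $\theta$, a duty cycle $\gamma>0$ and offsets $\beta_j$. An active transmitter $j$ uses slot $t$ when
$$\theta t-\beta_j\in[0,\gamma)\pmod 1.$$
The parameters are chosen so that, at every active receiver, the direct signal is out of phase with all the interfering signals.

If the bandwidth is large enough, a suitable frequency exists by chance.

**Theorem III.1.** *Let $0<\epsilon<1/2$, $m\le K$ and $L\ge(3/\epsilon)^{4(m^2+1)}$. In both models, with probability at least $1-CL^{-1/4}$,*
$$\alpha^*\ge(1/2-\epsilon)\,m.$$

In the plane, the required phases can also be produced by the positions of the nodes.

**Theorem III.2.** *Fix $0<\epsilon<1/10$ and let $K$ be large. For planar delays, the following statements hold.*

*(a) There is a placement of the nodes in the two squares such that $\alpha^*\ge K^{1-\epsilon}$ for every $L\ge K^{4+\epsilon}$.*

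*(b) There is a placement such that $\alpha^*\ge(1/2-\epsilon)K$ for every $L\ge K^{C\epsilon^{-2}\log\log K}$.*

*(c) If the placement is random and $L\ge\sqrt K$, then $\alpha^*\ge K^{1/10-\epsilon}$ with high probability.*

The proofs use three lemmas, which are proved in the Appendix. The first gives a condition for the scheme to succeed.

**Lemma III.3.** *Suppose that all distinct $i,j$ in a set of $m$ users satisfy*
$$\|\theta(l_{ij}-l_{ii})+\beta_j-\beta_i\|_{\mathbb T}\ge\gamma+|\theta|.$$
*Then $\alpha^*\ge\gamma m$.*

The second replaces independence in the planar model. Its constant does not depend on $K$.

**Lemma III.4.** *In both models, for all real numbers $\theta_{ij}$,*
$$\Big|\mathbb E\,e\Big(\sum_{i,j}\theta_{ij}l_{ij}\Big)\Big|\le C\Big(\max_{i,j}\nu(\theta_{ij})\Big)^{-1/2}.$$

The third shows that planar distances can reproduce inner products in high dimension.

**Lemma III.5.** *Let $u_1,\dots,u_m\in\mathbb Z^n$ have the same squared length $N\ge1$. Let $B\ge\max(4,2N)$ be an integer, and set*
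$$w=B^{-n/2-1},\qquad p_i=\sum_{k=1}^nu_{ik}B^{k-1},\qquad q_i=\sum_{k=1}^nu_{ik}B^{-k}.$$
*Place receiver $i$ at $(\frac52,\frac12+wp_iB^{-n})$ and transmitter $i$ at $(\frac12,\frac12+wq_i)$, allowing each node an error of $w^2$ horizontally and $w^3$ vertically. There is an absolute constant $C_0$ such that, for every $L\ge B^{2n+4}$,*
$$\alpha^*\ge m\Big(\min_{i\ne j}\Big\|\frac{N-u_i\cdot u_j}{B}\Big\|_{\mathbb T}-\frac{C_0N}{B^2}\Big).$$

We apply this lemma to digit vectors on a sphere, a device due to Behrend [8]. Related constructions appear for sets that avoid near-integer distances [9] and in the minimal distance problem for points and lines [10], where a positive definite form is also used to exclude incidences [11].

*Proof of Theorem III.1.* We use a product of positive kernels, as in the Bohr–Jessen proof of Kronecker's theorem. Let $\eta=\epsilon/3$ and $\psi(x)=(1-\|x\|_{\mathbb T}/\eta)_+$. This function has mean $\eta$, and its Fourier coefficients are nonnegative and sum to $1$. Define
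$$Z=\int_{-1/2}^{1/2}\psi(\theta)\prod_{i\le m}\psi(\theta l_{ii}-\tfrac12)\prod_{\substack{i,j\le m\\ i\ne j}}\psi(\theta l_{ij})\,d\theta .$$
Expanding every factor gives
$$Z=\eta^{m^2+1}+\sum_{a\ne0}c_a\,\mathbf 1\Big\{a_0+\sum_{i,j\le m}a_{ij}l_{ij}=0\Big\},\qquad\sum_a|c_a|\le1,$$
where $a$ ranges over integer vectors.

If all the $a_{ij}$ vanish, then $a_0\ne0$ and the event in braces is empty. If some $a_{ij}\ne0$, Fourier inversion and Lemma III.4 bound its probability by
$$C\int_0^1\nu(a_{ij}\theta)^{-1/2}d\theta\le CL^{-1/2}.$$
By Markov's inequality, $\mathbb P(Z=0)\le CL^{-1/2}\eta^{-m^2-1}\le CL^{-1/4}$.

When $Z>0$, there is a $\theta$ with $|\theta|<\eta$ and $\|\theta(l_{ij}-l_{ii})\|_{\mathbb T}\ge\frac12-2\eta$ for all distinct $i,j\le m$. Lemma III.3 applies with $\beta_j=0$ and $\gamma=\frac12-3\eta$. ∎

*Proof of Theorem III.2.* (a) For large $m$, let $n=\lceil\sqrt{\log m}\rceil+2$ and $b=\lceil(nm)^{1/(n-2)}\rceil$. The vectors in $\{1,\dots,b\}^n$ have at most $nb^2$ different squared lengths. Hence at least $b^{n-2}/n\ge m$ of them share a squared length $N\le nb^2$. Two distinct such vectors satisfy $1\le N-u_i\cdot u_j\le N$.

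Take $B=\max(4,\lceil2C_0\rceil)N$. Then
$$B=m^{o(1)},\qquad B^n\le(Cn)^n(nm)^{2n/(n-2)}=m^{2+o(1)}.$$
Lemma III.5 gives $\alpha^*\ge m/(2B)=m^{1-o(1)}$ for all $L\ge B^{2n+4}$, and $B^{2n+4}\le m^{4+o(1)}$. Taking $m=K$ proves (a).

(b) Let $n=\lceil5\epsilon^{-2}\log K\rceil$. By Hoeffding's inequality, two independent uniform vectors in $\{-1,1\}^n$ satisfy $|u\cdot u'|>\epsilon n$ with probability at most $2K^{-5/2}$. There are therefore $K$ such vectors with $|u_i\cdot u_j|\le\epsilon n$ for all $i\ne j$. Lemma III.5, with $N=n$ and $B=2n$, gives
$$\alpha^*\ge K\Big(\frac12-\frac\epsilon2-\frac{C_0}{4n}\Big)\qquad\text{for all } L\ge(2n)^{2n+4}.$$
This proves (b).

(c) Use the construction of (a) with $m=\lfloor K^{1/10-\epsilon/2}\rfloor$. It prescribes $m$ pairs of rectangles, each rectangle of area $4w^5$, where $w\ge m^{-1-o(1)}$. The receiver rectangles are disjoint, because the $p_i$ are distinct integers and $wB^{-n}=B^2w^3>2w^3$.

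A given user falls in a given pair of rectangles with probability $16w^{10}$. The probability that some pair is unoccupied is thus at most $m\exp(-16Kw^{10})\to0$. Activate one user in each pair. Since $m^{4+o(1)}\le\sqrt K\le L$, we obtain $\alpha^*\ge m^{1-o(1)}\ge K^{1/10-\epsilon}$. ∎

## IV. Optimality of the Bandwidth Scaling

Theorem III.1 with $m=K$ gives linear scaling when $\log L$ is a large enough multiple of $K^2$. We now show that this order is necessary.

**Theorem IV.1.** *In both models, if $\log L=o(K^2)$, then $R/K\to0$ in probability. In particular, $\alpha/K\to0$ in probability.*

For independent delays, the scheme is also an order-optimal schedule far below the threshold.

**Theorem IV.2.** *For independent delays and any $L$, we have $\alpha\le C\sqrt{K+\log L}$ with high probability. Consequently, if $\log L\ge K$, then with high probability*
$$\alpha=\Theta\big(\min\{K,\sqrt{\log L}\}\big).$$

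We first express both problems in a common form. A *test family* consists of $T\times T$ matrices $0\preceq U_i,V_i\preceq I$, for $i=1,\dots,K$. For such a family and a set $\mathcal I$ of users, define
$$F_{ij}(l)=\frac1T\operatorname{Tr}(U_iS^lV_jS^{-l})\in[0,1],\qquad s_{\mathcal I}=\sum_{i\in\mathcal I}F_{ii}(0).$$
We write $s$ when $\mathcal I$ contains all users, and we set $d_{ij}=l_{ij}-l_{jj}$. The number $F_{ii}(0)$ measures useful signal, while $F_{ij}(d_{ij})$ measures interference. The next two lemmas are proved in the Appendix.

**Lemma IV.3.** *For every $\rho>0$ there is a $\sigma=\sigma(\rho,P,g)>0$ with the following property. If $R>\rho K$, then some test family satisfies*
$$s\ge\sigma K,\qquad \sum_{j\ne i}F_{ij}(d_{ij})\le1\quad\text{for all } i. \tag{2}$$

The second lemma is a form of Welch's bound [12]. It says that interference is large on average over the delays.

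**Lemma IV.4.** *Let $A\ge1$ be an integer and $\varphi_A(l)=(A-|l|)_+/A^2$. For every test family and every $\mathcal I$,*
$$\sum_{i,j\in\mathcal I}\sum_l\varphi_A(l)F_{ij}(l)\ge s_{\mathcal I}^2.$$

A good scheme must therefore have much less interference at the actual delays than on average. We bound this difference spectrally, as in Hoffman's eigenvalue bound for graphs [13].

Equip the $T\times T$ matrices with the inner product $\langle U,V\rangle=\operatorname{Tr}(U^\dagger V)/T$ and its norm $\|\cdot\|_2$. The map $V\mapsto SVS^{-1}$ is unitary. Let $V^\theta$ be the component of $V$ in its eigenspace for the eigenvalue $e(\theta)$, where $\theta\in\frac1T\mathbb Z/\mathbb Z$. Then
$$F_{ij}(l)=\sum_\theta e(\theta l)\langle U_i^\theta,V_j^\theta\rangle. \tag{3}$$
For any set $\mathcal F$ of frequencies and any $K\times K$ matrices $M(\theta)$,
$$\Big|\sum_{\theta\in\mathcal F}\sum_{i,j\in\mathcal I}M_{ij}(\theta)\langle U_i^\theta,V_j^\theta\rangle\Big|\le\max_{\theta\in\mathcal F}\|M(\theta)\|\;\mathcal E_{\mathcal I}(\mathcal F), \tag{4}$$
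where
$$\mathcal E_{\mathcal I}(\mathcal F)=\frac12\sum_{\theta\in\mathcal F}\sum_{i\in\mathcal I}\big(\|U_i^\theta\|_2^2+\|V_i^\theta\|_2^2\big).$$
We call this quantity the energy in $\mathcal F$. The energy over all frequencies, denoted $\mathcal E_{\mathcal I}$, is at most $|\mathcal I|$.

It remains to estimate the norm of the phase matrix
$$H(\theta)=\big(e(\theta l_{ij})\big)_{i,j\le K}.$$
The scheme may depend on the delays, so the estimate must be uniform in $\theta$. We use two known facts.

- A $k\times k$ matrix $G$ with independent centered entries of modulus at most $2$ satisfies
$$\mathbb P\big(\|G\|>C(\sqrt k+t)\big)\le4e^{-t^2}\qquad(t\ge0). \tag{5}$$
This is [14, Theorem 4.4.5], applied to the real and imaginary parts. Integration gives $\mathbb E\|G\|^{2q}\le(C(k+q))^q$ for $q\ge1$.
- If a square matrix is divided into square blocks $M^{ab}$ of equal size, then the block Geršgorin inequality [15] gives
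$$\|M\|\le\max\Big\{\max_a\sum_b\|M^{ab}\|,\ \max_b\sum_a\|M^{ab}\|\Big\}. \tag{6}$$

**Proposition IV.5.** *For independent delays, let $H_0(\theta)$ be $H(\theta)-\mathbb EH(\theta)$ with its diagonal set to zero. With high probability,*
$$\sup_\theta\|H_0(\theta)\|\le\lambda:=C\sqrt{K+\log L}.$$

*Proof.* Apply (5) with $t^2=K+\log(KL)$ at each of the $KL$ multiples of $1/(KL)$ in $[0,1)$. The total failure probability is at most $4e^{-K}$. The map $\theta\mapsto H_0(\theta)$ is $4\pi KL$-Lipschitz in norm, so passing to all $\theta$ adds at most $4\pi$. ∎

**Proposition IV.6.** *Consider planar delays with $\log L=o(K^2)$. For all $\epsilon,\tau>0$ there is a constant $\nu_*=\nu_*(\epsilon,\tau)$ such that, for large $K$, with probability at least $1-\tau$,*
$$\|H(\theta)\|\le\epsilon K\qquad\text{for all }\theta\text{ with }\nu(\theta)\ge\nu_*.$$

Haddad and Lévêque [15] bound the norm of a line-of-sight matrix at one frequency by combining (6) with moment estimates for the blocks. We use the same combination. To cover all frequencies, we let the order of the moment grow with the frequency, and we allow a few blocks to violate the bound.

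*Proof.* We may assume $\epsilon<1/2$, and it suffices to prove the bound $36\epsilon K$. Let $n=\lceil\epsilon^{-2}\rceil$ and $k=\lceil K/n\rceil$. Add independent users until there are $nk\le2K$ of them, which can only increase the norm. Divide $H(\theta)$ into $n^2$ blocks of size $k\times k$, and call a block *bad* if its norm exceeds $\epsilon k$.

*Step 1: one block.* Fix $\theta$ with $\nu=\nu(\theta)\ge\epsilon^{-16}$, and let $\widehat H$ be a block. Expand $\operatorname{Tr}\big((\widehat H\widehat H^\dagger)^q\big)$ into $k^{2q}$ products of entries and their conjugates. If some entry occurs exactly once in a product, Lemma III.4 bounds the expectation of that product by $C\nu^{-1/2}$ in modulus.

To count the remaining products, let $G$ be a $k\times k$ matrix whose independent entries equal $2$ with probability $1/3$ and $-1$ otherwise. These entries have mean zero, and all their higher moments are at least $1$. The number of remaining products is therefore at most $\mathbb E\operatorname{Tr}\big((GG^{\mathsf T})^q\big)\le k(C(k+q))^q$. Markov's inequality gives
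$$\mathbb P(\widehat H\text{ is bad})\le\Big(\frac{Ck^{1/q}(k+q)}{\epsilon^2k^2}\Big)^q+C\epsilon^{-2q}\nu^{-1/2}.$$

Choose $q=\lfloor\log\nu/(8\log(1/\epsilon))\rfloor\ge2$. The second term is then at most $C\nu^{-1/4}$. Since $\nu\le L$, we have $q=o(k^2)$, so
$$k^{1/q}(k+q)\le2k^{3/2}+2q=o(k^2)$$
uniformly in $\theta$. For large $K$, the first term is thus at most $\epsilon^{2q}\le\epsilon^{-2}\nu^{-1/4}$. Hence
$$\mathbb P(\widehat H\text{ is bad})\le C\epsilon^{-2}\nu^{-1/4}.$$

*Step 2: a grid of frequencies.* Blocks in distinct block rows and distinct block columns depend on disjoint sets of nodes, so they are independent. The probability that there are eight bad blocks in this position is at most $n^{16}(C\epsilon^{-2})^8\nu^{-2}$.

Sum this bound over the grid points $\theta=a\epsilon/L$ with $a\in\mathbb Z$, $|\theta|\le1/2$ and $\nu=|a|\epsilon\ge\nu_*-1$. The series $\sum a^{-2}$ converges, so the total is at most $\tau$ when $\nu_*$ is large enough.

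*Step 3: the whole matrix.* Outside this exceptional event, fix a grid point and take a maximal family of bad blocks in distinct block rows and columns. It has at most seven members, and every bad block shares a row or a column with one of them. There are thus at most $14n$ bad blocks, and together they have Frobenius norm at most $k\sqrt{14n}\le4\epsilon nk$.

By (6), the matrix formed by the other blocks has norm at most $\epsilon nk$. Therefore $\|H(\theta)\|\le10\epsilon K$ on the grid.

Every $\theta\in[-\frac12,\frac12]$ with $\nu(\theta)\ge\nu_*$ lies within $\epsilon/L$ of a grid point. Moving to that point changes each entry by at most $8\pi\epsilon$, so $\|H(\theta)\|\le36\epsilon K$. ∎

*Proof of Theorem IV.2.* Assume the event of Proposition IV.5. Apply (3) and (4) with $M_{ij}(\theta)=(H_0(\theta))_{ij}\,e(-\theta l_{jj})$, and bound the diagonal terms by $F_{ii}(l)\le\|U_i\|_2\|V_i\|_2$. For every test family and every $\mathcal I$, this gives
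$$\frac1L\sum_{i,j\in\mathcal I}\sum_{l=0}^{L-1}F_{ij}(l-l_{jj})\le\sum_{\substack{i,j\in\mathcal I\\ i\ne j}}F_{ij}(d_{ij})+(\lambda+1)\mathcal E_{\mathcal I}. \tag{7}$$

Take a schedule of length $T_0$ and put $T=T_0+L$. Let $U_j=V_j$ be the projection onto the coordinates $\mathcal T_j+l_{jj}$. By (1), $F_{ij}(d_{ij})=0$ for $i\ne j$. Moreover, $\mathcal E_{\mathcal I}=s_{\mathcal I}$, and $\sum_{i,j\in\mathcal I}F_{ij}(l)$ is an even function of $l$.

Let $A=\lceil L/2\rceil$ and $\mathcal I=\{j:l_{jj}\le(L-1)/2\}$. For each $j\in\mathcal I$, the shifts $l-l_{jj}$ in (7) include $0,\dots,A-1$. Using evenness, $\varphi_A\le1/A$ and Lemma IV.4, the left side of (7) is at least
$$\frac{A}{2L}s_{\mathcal I}^2\ge\frac14s_{\mathcal I}^2.$$
Hence $s_{\mathcal I}\le4(\lambda+1)$. The same argument applies to the remaining users, with the shifts $-(A-1),\dots,0$. Letting $T_0\to\infty$ gives $\alpha\le8(\lambda+1)$.

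The second assertion follows from this bound, from $\alpha\le K/2$, and from Theorem III.1 with $\epsilon=1/4$ and the largest admissible $m$. ∎

*Proof of Theorem IV.1.* By Lemma IV.3, it suffices to show that for each fixed $\sigma>0$, with high probability, no test family satisfies (2).

*Independent delays.* Fix $0<\epsilon<\min(\sigma,1)/4$. Let $A=\lceil\epsilon L\rceil$ and $\mathcal I=\{j:A-1\le l_{jj}\le L-A\}$. A user lies outside $\mathcal I$ with probability at most $2\epsilon$. With high probability, at most $3\epsilon K$ users do so, and (7) holds.

For $j\in\mathcal I$, the shifts in (7) cover the support of $\varphi_A$. For a family satisfying (2), Lemma IV.4 and (7) then give $\epsilon s_{\mathcal I}^2\le(\lambda+2)K$. Since $\lambda=o(K)$, we obtain $s\le3\epsilon K+o(K)<\sigma K$, which contradicts (2).

*Planar delays.* Proposition IV.6 controls only the high frequencies. We treat the low frequencies by grouping nearby receivers, and we avoid the intermediate ones by Bourgain's pigeonhole argument over scales [16].

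Fix $\tau>0$ and let $J=\lceil16/\sigma^2\rceil$. We choose constants $1=\nu_1<\dots<\nu_{J+1}$ and $\delta_1,\dots,\delta_J$ inductively, independently of $K$ and $L$.

Suppose that $\nu_k$ has been chosen. Divide the receivers' square into $\delta^{-2}$ cells of side $\delta$. Write $i\sim j$ when receivers $i$ and $j$ lie in the same cell, including $i=j$. Put
$$D=\frac{2\pi\nu_k}{L}\sum_{i\sim j}\big(|d_{ij}|+\delta L\big).$$
If $i\sim j$, then $|r_{ij}-r_{jj}|\le2\delta$. Thus $|d_{ij}|$ is at most the number of integers $a\in[1,4L]$ with $|r_{jj}-a/L|\le2\delta$. Given the receivers, each of these events has probability at most $C\delta$, since it confines transmitter $j$ to an annulus of width $4\delta$. It follows that
$$\mathbb ED\le C\nu_k\delta\,(\delta^2K^2+K).$$
Choose $\delta=\delta_k$ so small that, for large $K$,
$$D\le\tfrac14\sigma^2\delta_k^2K^2 \tag{8}$$
with probability at least $1-\tau/J$. Then use Proposition IV.6 to choose $\nu_{k+1}>\nu_k$ so that, with probability at least $1-\tau/J$,
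$$\frac{K}{2\nu_{k+1}^2}+\|H(\theta)\|\le\tfrac14\sigma^2\delta_k^2K\qquad\text{whenever }\nu(\theta)\ge\nu_{k+1}. \tag{9}$$

With probability at least $1-2\tau-o(1)$, both (8) and (9) hold for all $k\le J$, and every cell of side $\delta_k$ contains at most $2\delta_k^2K$ receivers. Assume this event, and suppose that a test family satisfies (2).

The total energy of the family is at most $K$. For some $k\le J$, the band $\nu_k\le\nu(\theta)<\nu_{k+1}$ therefore has energy at most $K/J$. Use the cells of side $\delta=\delta_k$, and set $A=\lceil\delta L\rceil$. Applying Lemma IV.4 in each cell, followed by the Cauchy–Schwarz inequality and (2), gives
$$\sum_{i\sim j}\Big(\sum_l\varphi_A(l)F_{ij}(l)-F_{ij}(d_{ij})\Big)\ge\sigma^2\delta^2K^2-2K. \tag{10}$$
By (3), the left side equals $\sum_\theta\sum_{i,j}M_{ij}(\theta)\langle U_i^\theta,V_j^\theta\rangle$, where
$$M_{ij}(\theta)=\mathbf 1\{i\sim j\}\big(\widehat\varphi(\theta)-e(\theta d_{ij})\big),\qquad\widehat\varphi(\theta)=\sum_l\varphi_A(l)e(\theta l)=\Big(\frac{\sin\pi A\theta}{A\sin\pi\theta}\Big)^2.$$
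We split the sum over $\theta$ into three ranges.

- If $\nu(\theta)<\nu_k$, then $|M_{ij}(\theta)|\le2\pi\nu_k(|d_{ij}|+\delta L)/L$. Since $\sum_\theta|\langle U_i^\theta,V_j^\theta\rangle|\le1$, these frequencies contribute at most $D$, which is bounded in (8).
- If $\nu_k\le\nu(\theta)<\nu_{k+1}$, the cell sizes give $\|M(\theta)\|\le4\delta^2K$. By (4), these frequencies contribute at most $4\delta^2K^2/J$.
- If $\nu(\theta)\ge\nu_{k+1}$, then $\widehat\varphi(\theta)\le(2\delta\nu_{k+1})^{-2}$. In each cell, $(e(\theta d_{ij}))$ is a submatrix of $H(\theta)$ whose columns have been multiplied by unit scalars. Thus $\|M(\theta)\|$ is at most the left side of (9), and (4) applies with energy at most $K$.

Each range contributes at most $\frac14\sigma^2\delta^2K^2$, which contradicts (10) for large $K$. Since $\tau$ was arbitrary, the theorem follows. ∎

## V. Conclusion

In a random line-of-sight interference channel, linear schemes achieve spectral efficiency proportional to $K$ at bandwidth $e^{\Theta(K^2)}$, and no smaller order in the exponent is possible. This holds for both independent and planar delays. Choosing the node positions lowers the requirement to $K^{O(\log\log K)}$, and polynomial bandwidth already gives a polynomial gain in random planar networks.

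Three questions remain open. Our converse does not cover structured codes or the decoding of interference. For independent delays and $\log L=o(K)$, our upper and lower bounds on the throughput do not match. Finally, we do not know the best exponents in Theorem III.2.

## Appendix

*Proof of Lemma III.3.* Let distinct active users $j$ and $i$ transmit in slots $t$ and $t'$, and put $\Delta=t+l_{ij}-t'-l_{ii}$. Then
$$\theta(l_{ij}-l_{ii})+\beta_j-\beta_i=\theta\Delta+(\theta t'-\beta_i)-(\theta t-\beta_j).$$
If $|\Delta|\le1$, the right side is at distance less than $|\theta|+\gamma$ from an integer, contrary to the hypothesis. The schedule is therefore guarded.

Adding a common uniform random number to all offsets preserves the hypothesis and makes the expected number of transmissions equal to $\gamma mT$. Some value of this number gives at least as many. ∎

*Proof of Lemma III.4.* Let $(i,j)$ attain the maximum, and put $\theta=\theta_{ij}$ and $\nu=\nu(\theta)$. We may assume $\nu\ge1$. For independent delays, the expectation factorizes, and the factor $(i,j)$ is a normalized geometric sum of modulus at most $1/(2\nu)$.

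For planar delays, condition on all nodes except receiver $i$ and transmitter $j$, and call their positions $x$ and $y$. Only $l_{ij}$ depends on both. The conditional expectation therefore has the form
$$\iint u(x)\,v(y)\,\Phi(|x-y|)\,dx\,dy,\qquad\Phi(r)=e(\theta\lfloor Lr\rfloor)\mathbf 1\{r\le4\},$$
where $u$ and $v$ have norm $1$ in $L^2(\mathbb R^2)$. By Plancherel's theorem, its modulus is at most the supremum over $\kappa\ge0$ of
$$\Big|2\pi\int_0^4\Phi(r)J_0(\kappa r)\,r\,dr\Big|. \tag{11}$$
The Bessel functions $J_0$ and $J_1=-J_0'$ are bounded in modulus by $C\min(1,z^{-1/2})$ at $z>0$. For $\kappa\ge\nu$, this bounds (11) by $C\nu^{-1/2}$.

For $\kappa<\nu$, summing a geometric series gives
$$\Big|\int_0^r\Phi\Big|\le\frac1L\Big(\frac1{2\|\theta\|_{\mathbb T}}+1\Big)\le\frac1\nu.$$
The derivative of $rJ_0(\kappa r)$ is at most $C(1+\sqrt\kappa)$ in modulus on $[0,4]$. Integration by parts bounds (11) by $C(1+\sqrt\kappa)/\nu\le C\nu^{-1/2}$. ∎

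*Proof of Lemma III.5.* Expand
$$p_iq_j=\sum_{k,k'}u_{ik}u_{jk'}B^{k-1-k'}.$$
The terms with $k>k'$ are integers, and those with $k=k'$ sum to $u_i\cdot u_j/B$. For each $a\ge1$, the terms with $k'=k+a$ sum to at most $NB^{-1-a}$ in modulus, by the Cauchy–Schwarz inequality. Hence
$$p_iq_j\equiv\frac{u_i\cdot u_j}{B}+O(N/B^2)\pmod1. \tag{12}$$
All implied constants in this proof are absolute.

Put $\xi_i=wp_iB^{-n}$ and $\zeta_j=wq_j$. Since $|u_{ik}|\le\sqrt N\le B-1$, we have $|\xi_i|,|\zeta_j|\le w\le1/4$, and all nodes lie in their squares. Let $z_i$ and $z'_j$ be the horizontal errors of receiver $i$ and transmitter $j$. These two nodes are separated by $2+z_i-z_j'$ horizontally and by $\xi_i-\zeta_j+O(w^3)$ vertically. Taylor's formula gives
$$r_{ij}=2+z_i-z_j'+\frac{(\xi_i-\zeta_j)^2}{4}+O(w^4)=a_i+c_j-\frac{\xi_i\zeta_j}{2}+O(w^4),$$
where $a_i=2+z_i+\xi_i^2/4$ and $c_j=-z'_j+\zeta_j^2/4$.

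Let $f=2B^n/w^2=2B^{2n+2}$, and choose $\theta=f/L$ and $\beta_j=-fc_j$. Then
$$\frac{f\xi_i\zeta_j}{2}=p_iq_j,\qquad fw^4=2B^{-2},\qquad|\theta l_{ij}-fr_{ij}|\le\theta\le2B^{-2}.$$
Together with (12), this yields
$$\theta(l_{ij}-l_{ii})+\beta_j-\beta_i=p_iq_i-p_iq_j+O(B^{-2})\equiv\frac{N-u_i\cdot u_j}{B}+O(N/B^2)\pmod1.$$
Lemma III.3 completes the proof. ∎

*Proof of Lemma IV.3.* Take a linear scheme with spectral efficiency at least $\rho K$. Replace each $Q_j$ by $S^{l_{jj}}Q_jS^{-l_{jj}}$, so that the delays become $d_{ij}$. Choose $\mu\ge1$ with $P\log(1+g\mu)/\mu\le\rho/2$. Write $Q_i=Q_i'+Q_i''$, where $Q_i'$ is the part of the spectral decomposition with eigenvalues at most $\mu$.

Since $\Gamma_i+gQ_i'\succeq I$, the rate $R_i$ of user $i$ satisfies
$$TR_i\le\log\det(I+g\Gamma_i^{-1}Q_i')+\log\det(I+gQ_i'')\le g\operatorname{Tr}(\Gamma_i^{-1}Q_i')+\frac{\rho T}{2}.$$
The last step uses $\operatorname{Tr}Q_i\le TP$ and the fact that $\log(1+gx)/x$ is decreasing.

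Set $U_i=\Gamma_i^{-1}$ and $V_i=Q_i'/\mu$. Summing over $i$ gives $s\ge\sigma K$ with $\sigma=\rho/(2g\mu)$. Finally, $V_j\preceq Q_j$ and $|h_{ij}|\ge1$, so
$$\sum_{j\ne i}F_{ij}(d_{ij})\le\frac1T\operatorname{Tr}\big(\Gamma_i^{-1}(\Gamma_i-I)\big)\le1.\qquad∎$$

*Proof of Lemma IV.4.* Form $X$ by placing the matrices $S^aU_i^{1/2}$ side by side, for $0\le a<A$ and $i\in\mathcal I$. Form $Y$ from the matrices $S^aV_i^{1/2}$ in the same order. Since $U_i\preceq U_i^{1/2}$ and $V_i\preceq V_i^{1/2}$,
$$\operatorname{Tr}(X^\dagger Y)=A\sum_{i\in\mathcal I}\operatorname{Tr}(U_i^{1/2}V_i^{1/2})\ge ATs_{\mathcal I}.$$
The squared Frobenius norm of $X^\dagger Y$ is
$$T\sum_{i,j\in\mathcal I}\ \sum_{0\le a,b<A}F_{ij}(b-a)=TA^2\sum_{i,j\in\mathcal I}\sum_l\varphi_A(l)F_{ij}(l).$$
The matrix $X^\dagger Y$ has rank at most $T$, so its squared trace is at most $T$ times its squared Frobenius norm. This is the claimed inequality. ∎

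## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[2] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks: what a difference delay makes," *Proc. Asilomar Conf.*, 2007.

[3] M. Chitre, M. Motani and S. Shahabudeen, "Throughput of networks with large propagation delays," *IEEE J. Oceanic Eng.*, vol. 37, 2012.

[4] L. H. Grokop, D. N. C. Tse and R. D. Yates, "Interference alignment for line-of-sight channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] A. Özgür and D. Tse, "Achieving linear scaling with interference alignment," *Proc. IEEE ISIT*, 2009.

[6] C. T. Li and A. Özgür, "Channel diversity needed for vector space interference alignment," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[7] R. Mathar and M. Zivkovic, "How to position $n$ transmitter-receiver pairs in $n-1$ dimensions such that each can use half of the channel with zero interference from the others," *Proc. IEEE GLOBECOM*, 2009.

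[8] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Natl. Acad. Sci. USA*, vol. 32, 1946.

[9] A. Sárközy, "On distances near integers, I, II," *Studia Sci. Math. Hungar.*, vol. 11, 1976.

[10] A. Cohen, C. Pohoata and D. Zakharov, "Lower bounds for incidences," *Invent. Math.*, 2025.

[11] C. Pohoata, "The sharp exponent for the minimal distance problem," preprint, 2026 (cited from memory, for attribution only).

[12] L. R. Welch, "Lower bounds on the maximum cross correlation of signals," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[13] A. J. Hoffman, "On eigenvalues and colorings of graphs," in *Graph Theory and Its Applications*, Academic Press, 1970.

[14] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[15] S. Haddad and O. Lévêque, "On the broadcast capacity of large wireless networks at low SNR," arXiv:1509.05856, 2015.

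[16] J. Bourgain, "A Szemerédi type theorem for sets of positive density in $\mathbb R^k$," *Israel J. Math.*, vol. 54, 1986.
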